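\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\PSL{\mathrm{PSL}_2(\R)}

\title{Symplectic cohomology $S^{2}\times S^{2}$ without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Akhmedov's theorems on symplectic $4$-manifolds with the integral cohomology ring of $\#_{(2g-1)}(S^2\times S^2)$. The manifolds are obtained from a product of two surfaces by four regluings which preserve the product symplectic form. No symplectic sum or Luttinger surgery is needed. For every $g\geq 1$ we get infinitely many homotopy types, and we distinguish them without gauge theory.
\end{abstract}

\maketitle

\section{Introduction}

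The purpose of this article is to give a short proof of the two main theorems of \cite{A}. Call two manifolds \emph{cohomology equivalent} if their integral cohomology rings are isomorphic. To a fibered knot $K\subset S^3$ of positive genus and an integer $n\geq 0$ we associate a closed $4$-manifold $X_{K,n}$, and we prove the theorems in the following form.

\begin{thm}\label{one}
If $K$ has genus one, then $X_{K,n}$ is a minimal symplectic manifold cohomology equivalent to $S^2\times S^2$. For the infinitely many $n$ with $6n+1$ prime, the groups $\pi_1(X_{K,n})$ are infinite and pairwise non-isomorphic. In particular, none of these manifolds is $S^2\times S^2$.
\end{thm}

\begin{thm}\label{two}
If $K$ has genus $g\geq 2$, then the $X_{K,n}$ with $6n+1$ prime form an infinite family of minimal symplectic manifolds cohomology equivalent to $\#_{(2g-1)}(S^2\times S^2)$, with pairwise non-isomorphic fundamental groups.
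\end{thm}

Akhmedov \cite{A} assembles his examples from four surface bundles by three of Gompf's symplectic sums. Fintushel, Park and Stern \cite{FPS} treat $g=1$ by eight Luttinger surgeries on $\Sigma_2\times\Sigma_2$, and Akhmedov and Park \cite{AP} treat all $g$ by $2g+6$ such surgeries on $\Sigma_2\times\Sigma_{g+1}$. Each of their infinite families has one symplectic member. Lidman and Piccirillo \cite{LP} treat $g=1$ by four Luttinger surgeries on a surface bundle, and use symplectic Kodaira dimension to see that the result is not $S^2\times S^2$. For $g\geq2$, Baykur \cite{B2} has recently found simply connected examples, by a considerably harder argument. Infinite symplectic families with the \emph{rational} cohomology of $S^2\times S^2$ appear in \cite{APY}.

All of these constructions rest on a symplectic gluing theorem, and then follow meridians and curves through the complements of the surfaces that are removed. We need neither step. We divide $\Sigma_2\times\Sigma_{g+1}$ into four quadrants and make each quadrant a flat bundle, so that the fiber of each is the base of the next. The transition maps preserve the product form. The monodromy kills the first homology of every fiber, and hence of every base. A basis of $H_2$ consists of product surfaces. The argument is the same for all $g$.

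The ingredients have precedents. Using fibered knots to kill the homology of a fiber, and matching fibers with bases, are Akhmedov's ideas \cite{A}. The closest work is Baykur's \cite[Section 2]{B1}. Building on \cite{ADK} and on a method of Edmonds \cite{E}, he shows that the surgeries of \cite{FPS} turn the quadrants of $\Sigma_2\times\Sigma_2$ into surface bundles of the kind used here, and deduces that the resulting manifold is aspherical. Our point is that these bundles, made flat and taken as the definition, give the whole existence proof, with no reference to the surgeries. Cyclic gluing of four pieces goes back to the $4$-fold sum of McDuff and Symington \cite{MS}, and the symplectic form on a flat bundle is standard \cite{BK}. To our knowledge, the infinitude in Theorem \ref{one} is new.

Section 2 collects three elementary lemmas. Section 3 constructs the manifolds and computes their cohomology, which is the whole existence proof. Section 4 distinguishes their fundamental groups. Section 5, which the theorems do not use, records their Seiberg--Witten invariants.

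\section{Preliminaries}

In this section $F$ and $P$ are compact connected orientable surfaces of positive genus, each with one boundary circle and a base point on it. Homology has integer coefficients throughout.

\subsection{Fibered knots}

Let $f$ be a diffeomorphism of $F$ which is the identity near $\partial F$. Its mapping torus has fundamental group
\begin{equation}\label{torus}
\langle\, \pi_1(F),\ \mu \mid \mu x\mu^{-1}=f_*(x)\ \text{ for } x\in\pi_1(F)\,\rangle .
\end{equation}
Let $\Pi(f)$ be the quotient of this group by the relation $\mu=1$. Equivalently, $\Pi(f)$ is the quotient of $\pi_1(F)$ by the relations $f_*(x)=x$. A knot in $S^3$ is \emph{fibered}, with fiber $F$ and monodromy $f$, if its exterior is such a mapping torus with $\mu$ a meridian. Its genus is that of $F$.

\begin{lem}\label{knot}
If $f$ is the monodromy of a fibered knot, then $\Pi(f)=1$, and $f_*-1$ is surjective on $H_1(F)$.
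\end{lem}

\begin{proof}
A meridian normally generates the knot group, so $\Pi(f)=1$. The cokernel of $f_*-1$ is the abelianization of $\Pi(f)$.
\end{proof}

\begin{lem}\label{area}
Given an area form on $F$, we can isotope $f$, relative to $\partial F$, to an area-preserving diffeomorphism which is the identity near $\partial F$.
\end{lem}

\begin{proof}
Up to such an isotopy, $f$ is a product of Dehn twists about interior curves \cite[Chapter 4]{FM}. Near one of these curves write the area form as $w(\theta,s)\,d\theta\wedge ds$, and put $t=\int_0^s w(\theta,r)\,dr$. The form becomes $d\theta\wedge dt$. It is preserved by the twist $(\theta,t)\mapsto(\theta\pm\chi(t),t)$, where $\chi$ rises from $0$ to $2\pi$ on a short interval.
\end{proof}

\subsection{Twisted products}

Give $P$ and $F$ area forms $\omega_P$ and $\omega_F$, and suppose that $f$ preserves $\omega_F$. Let $c$ be a nonseparating simple closed curve in the interior of $P$, with a collar $C=c\times(-1,1)$.

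\begin{defn}
The \emph{twisted product} $P\times_fF$ is obtained by cutting $P\times F$ along $c\times F$ and regluing by $\mathrm{id}\times f$. Precisely, it is the $F$-bundle over $P$ with charts $(P\setminus c)\times F$ and $C\times F$, glued by the identity over one component of $C\setminus c$ and by $\mathrm{id}\times f$ over the other.
\end{defn}

\begin{lem}\label{twist}
\emph{(a)} The form $\omega_P+\omega_F$ defines a symplectic form on $P\times_fF$. Near its whole boundary, this symplectic manifold coincides with $P\times F$.

\emph{(b)} The group $\pi_1(P\times_fF)$ is the semidirect product $\pi_1(F)\rtimes\pi_1(P)$ in which $yxy^{-1}=f_*^{\,y\cdot c}(x)$ for $x\in\pi_1(F)$ and $y\in\pi_1(P)$. Here $y\cdot c$ is the intersection number with $c$, suitably oriented.
\end{lem}

\begin{proof}
Both gluing maps preserve $\omega_P+\omega_F$. If $f$ is the identity on a collar $N$ of $\partial F$, then the regluing does not affect $((P\setminus c)\times F)\cup(P\times N)$, which is a neighborhood of the boundary. This proves (a). The base point of $F$ gives a section, which splits the homotopy exact sequence of the bundle. The monodromy along $y$ is $f^{\,y\cdot c}$, and (b) follows.
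\end{proof}

\section{Symplectic manifolds with the cohomology of $\#_{(2g-1)}(S^2\times S^2)$}

Fix a fibered knot $K$ of genus $g\geq1$ and an integer $n\geq0$. Let $T$ and $h$ be the genus one fiber and the monodromy of the trefoil, and let $\tau$ be a Dehn twist about a curve parallel to $\partial T$. Let $(F_4,f_4)$ be the fiber and monodromy of $K$, and take copies
\[
(F_1,f_1)=(F_3,f_3)=(T,h\tau^n),\qquad (F_2,f_2)=(T,h).
\]
Indices are read modulo $4$. The twist $\tau$ matters only in Section 4, where its direction is specified. It acts trivially on $H_1(T)$, so Lemma \ref{knot} shows that
\begin{equation}\label{onto}
f_{i*}-1 \text{ is surjective on } H_1(F_i)\text{ for every } i.
\end{equation}

Let $A=F_1\cup_\partial F_3$ be the double of $T$, and let $B=F_2\cup_\partial F_4$. These are closed surfaces of genus $2$ and $g+1$. Choose area forms on them, and make each $f_i$ area-preserving by Lemma \ref{area}. Choose a nonseparating curve $c_i$ in the interior of each $F_i$.

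The symplectic manifold $A\times B$ is the union of four quadrants which, up to the order of the factors, are
\[
F_1\times F_2,\qquad F_2\times F_3,\qquad F_3\times F_4,\qquad F_4\times F_1 .
\]
\emph{Define $X=X_{K,n}$ by replacing each quadrant $F_i\times F_{i+1}$ with the twisted product}
\[
Q_i=F_i\times_{f_{i+1}}F_{i+1},
\]
formed using $c_i$. By Lemma \ref{twist}(a), neither the manifold nor the form changes near the set where the quadrants meet. Thus $X$ is a closed symplectic $4$-manifold.

Take base points $a\in\partial F_1$ and $b\in\partial F_2$. The surfaces $A\times\{b\}$ and $\{a\}\times B$ lie in the unchanged region, and we denote them again by $A,B\subset X$. In this way $F_i\subset X$ is both a section of $Q_i$ and a fiber of $Q_{i-1}$. Put $G_i=\pi_1(F_i)$.

\begin{lem}\label{group}
The group $\pi_1(X)$ is the quotient of $G_1*G_2*G_3*G_4$ obtained by identifying the loop $\partial F_1$ with $\partial F_3$ and the loop $\partial F_2$ with $\partial F_4$, and imposing
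\begin{equation}\label{rel}
yxy^{-1}=f_{i*}^{\,y\cdot c_{i-1}}(x)\qquad (x\in G_i,\ y\in G_{i-1}).
\end{equation}
In particular, $H_1(X)=0$.
\end{lem}

\begin{proof}
Adjacent quadrants $Q_{i-1}$ and $Q_i$ meet in $F_i\times\partial F_{i+1}$. Every other intersection of two or more quadrants is the torus $\partial F_1\times\partial F_2$. These sets are connected and contain $(a,b)$. So Van Kampen's theorem, applied to slight thickenings of the $Q_i$, and Lemma \ref{twist}(b) give the presentation.

Since $c_{i-1}$ is nonseparating, we can take $y\cdot c_{i-1}=1$ in \eqref{rel}. Hence the image of $f_{i*}-1$ dies in $H_1(X)$. By \eqref{onto}, this image is all of $H_1(F_i)$.
\end{proof}

\begin{lem}\label{ring}
$X$ is minimal and cohomology equivalent to $\#_{(2g-1)}(S^2\times S^2)$.
\end{lem}

\begin{proof}
A bundle has the same Euler characteristic as the corresponding product, so $e(X)=e(A)e(B)=4g$. As $H_1(X)=0$, duality and universal coefficients show that $H^1(X)=H^3(X)=0$ and that $H^2(X)\cong H_2(X)$ is free of rank $4g-2$. The cohomology ring is therefore determined by the intersection form.

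The surfaces $A$ and $B$ have square zero and meet once, so they form a hyperbolic pair. In the interior of $F_1$ choose simple closed curves $x,x'$ meeting once. The interior of $F_4\setminus c_4$ has genus $g-1$, so it contains $g-1$ disjoint such pairs $y_j,y_j'$. In the product chart $(F_4\setminus c_4)\times F_1$ of $Q_4$, the suitably oriented tori
\[
(y_j\times x,\ y_j'\times x'),\qquad (y_j\times x',\ y_j'\times x)\qquad(1\leq j\leq g-1)
\]
form $2g-2$ mutually orthogonal hyperbolic pairs. They miss $A$ and $B$, since they lie in the interior of $Q_4$. Our $2g-1$ pairs span a unimodular sublattice of full rank, which must be all of $H_2(X)$. Thus $X$ has the intersection form of $\#_{(2g-1)}(S^2\times S^2)$. This form is even, so $X$ is minimal.
\end{proof}

\section{Distinguishing the fundamental groups}

We use the triangle groups
\[
\Delta_q=\langle\, u,v\mid u^2=v^3=(uv^{-1})^q=1\,\rangle,\qquad q\geq7,
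\]
and the following classical facts \cite[Chapters 2--4]{K}. The group $\Delta_q$ is an infinite discrete subgroup of $\PSL$. Its elements of finite order are rotations of the hyperbolic plane, of order dividing $2$, $3$ or $q$. Its abelian subgroups are cyclic. The centralizer of a nontrivial element is abelian, and so a nonabelian subgroup has trivial centralizer.

\subsection*{Step 1: A quotient of $\pi_1(X)$}

The group \eqref{torus} of the trefoil is $\langle u,v\mid u^2=v^3\rangle$. With suitable orientations, the meridian is $\mu=uv^{-1}$ and the longitude $[\partial T]$ is $\lambda=u^2\mu^{-6}$ \cite[Chapter 3]{BZ}. Choose the direction of $\tau$ so that $\tau_*(x)=\lambda^{-1}x\lambda$ on $\pi_1(T)$. Then $(h\tau^n)_*$ is conjugation by $\mu\lambda^{-n}$. Using this element as a generator in place of $\mu$ in \eqref{torus}, we see that $\Pi(h\tau^n)$ is the trefoil group with the added relation $\mu\lambda^{-n}=1$. Since $u^2$ is central, this says
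\begin{equation}\label{Pi}
\Pi(h\tau^n)=\langle\, u,v\mid u^2=v^3,\ (uv^{-1})^{6n+1}=u^{2n}\,\rangle .
\end{equation}

\begin{lem}\label{yes}
For $n\geq1$, the group $\pi_1(X_{K,n})$ surjects onto $\Delta_{6n+1}$.
\end{lem}

\begin{proof}
Send $G_2$ and $G_4$ to $1$. Send $G_1$ and $G_3$, both copies of $\pi_1(T)$, to $\Pi(h\tau^n)$ by the quotient map. This respects the relations of Lemma \ref{group}. Now set $u^2=1$ in \eqref{Pi}.
\end{proof}

\subsection*{Step 2: Excluding the other triangle groups}

\begin{lem}\label{no}
Suppose that $p=6n+1$ and $q\geq7$ are prime. If there is a nontrivial homomorphism $\rho:\pi_1(X_{K,n})\to\Delta_q$, then $p=q$.
\end{lem}

\begin{proof}
Put $L_i=\rho(G_i)$. Choose $s_i\in G_{i-1}$ with $s_i\cdot c_{i-1}=1$, so that $s_ixs_i^{-1}=f_{i*}(x)$ for $x\in G_i$.

We claim that if $L_i$ is abelian, then it is trivial. Conjugation by $\rho(s_i)$ is then an automorphism $\theta$ of the cyclic group $L_i$, and $\theta-1$ is surjective by \eqref{onto}. This rules out $L_i\cong\Z$, where $\theta=\pm1$. If $L_i$ were finite and nontrivial, then $\rho(s_i)$ would fix its unique fixed point in the hyperbolic plane. Rotations about a point commute, so $\theta=1$, again a contradiction. This proves the claim.

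Now choose $i$ with $L_i\neq1$. By the claim $L_i$ is nonabelian, so its centralizer is trivial. By \eqref{rel}, $\rho$ therefore kills every $y\in G_{i-1}$ with $y\cdot c_{i-1}=0$. Thus $L_{i-1}$ is cyclic, and by the claim it is trivial. In particular $\rho(s_i)=1$, so $\rho\circ f_{i*}=\rho$ on $G_i$, and $L_i$ is a quotient of $\Pi(f_i)$.

By Lemma \ref{knot}, $i$ must be odd, so $L_i$ is a quotient of the group \eqref{Pi}. Since $L_i$ has trivial center, $u^2$ maps to $1$, and hence so does $(uv^{-1})^p$. But $uv^{-1}$ does not, because $L_i$ is not cyclic. So $\Delta_q$ has an element of prime order $p\geq7$, which forces $p=q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{one} and \ref{two}]
The manifolds $X_{K,n}$ are symplectic by construction, and Lemma \ref{ring} gives minimality and the cohomology ring. There are infinitely many primes of the form $6n+1$. For these $n$ the fundamental groups are infinite by Lemma \ref{yes}, and pairwise non-isomorphic by Lemmas \ref{yes} and \ref{no}.
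\end{proof}

\section{Seiberg--Witten invariants}

Akhmedov also computes the Seiberg--Witten invariants of his examples, and his argument \cite{A} gives the same answer for $X$. Identify $H^2(X)$ with $H_2(X)$, and let $\kappa$ be the canonical class. The surfaces $A$ and $B$ are symplectic, so $\kappa\cdot A=2$ and $\kappa\cdot B=2g$.

We use two standard results. The invariant equals $\pm1$ on $\pm\kappa$ \cite{T}. A basic class $\beta$ satisfies $|\beta\cdot S|\leq 2g(S)-2$ for every embedded surface $S$ of positive genus and square zero \cite{KM}. When $g=1$ we take the small perturbation invariant. Both results hold for it, since then $b_1=0$, $b_2^+=b_2^-=1$, and $\kappa=2A+2B$ has positive symplectic area; see \cite{LL,Sz}.

A basic class $\beta$ is thus orthogonal to the tori of Lemma \ref{ring}, and $\beta=kA+lB$ with $|k|\leq2g$ and $|l|\leq2$. Its moduli space has nonnegative dimension, so $2kl=\beta^2\geq 2e(X)+3\sigma(X)=8g$. Hence the basic classes are exactly $\pm\kappa=\pm(2gA+2B)$, with invariant $\pm1$.

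\end{document}
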